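\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\D}{\Delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\red}{{\rm red}}

\title[Continuity of fiberwise Bergman kernels]{A short proof of the continuity of fiberwise Bergman kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
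Wang and Zhou defined a Bergman kernel on the possibly non-reduced fibers of a degeneration, and showed that it is continuous on the total space exactly when the dimension of the space of sections is constant. We give a short proof of their theorem. In place of a gluing construction and estimates near the singular set, we use a symmetry: after a ramified base change, the limiting inner product of two sections with different vanishing orders is fixed by a nontrivial root of unity, and so is zero. The proof also shows that the kernel is always upper semicontinuous over a Riemann surface.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Bergman kernel of a Hermitian line bundle on a compact complex manifold is a density whose integral counts holomorphic sections. Its behavior under high tensor powers was described by Tian \cite{tia90a}, Catlin \cite{cat99} and Zelditch \cite{zel98}, and for smooth families by Ma--Zhang \cite{mz23}. When the manifold degenerates, bounding the kernel from below is the problem of the partial $C^0$-estimate \cite{tia90b,ds14}.

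Wang--Zhou \cite{wz23} studied a fixed line bundle on a flat family. They extended the Bergman kernel to non-reduced fibers by filtering sections according to their order of vanishing, and they determined when the resulting function is continuous. The purpose of this paper is to simplify the proof of that result.

The setting is the following. Let $\pi:\CX\to C$ be a proper surjective morphism of normal complex spaces, with $C$ connected. We assume that $\pi$ is flat with fibers of pure dimension $n$. Over a Riemann surface this is automatic for irreducible $\CX$, whose local rings are torsion-free over those of $C$. Write $\CX_t$ for the scheme-theoretic fiber, and suppose that one of two conditions holds:
\begin{itemize}
\item[(A)] $C$ is a Riemann surface, and $\CX_t$ is reduced for $t$ outside a discrete set;
\item[(B)] $C$ has any dimension, and every $\CX_t$ is reduced.
\end{itemize}
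Let $\CL$ be a line bundle on $\CX$ with a continuous Hermitian metric $h$, and put $\CL_t=\CL|_{\CX_t}$. Let $\omega$ be a continuous $2$-form on $\CX$ restricting to a Hermitian form on every fiber. These data determine the fiberwise Bergman kernel $\rho:\CX\to[0,\infty)$, which is recalled in Section \ref{sec:kernel}.

\begin{thm}[{\cite[Theorems 1.1 and 3.5]{wz23}}]\label{main}
In either case {\rm (A)} or {\rm (B)}, the following are equivalent:
\begin{enumerate}
\item $h^0(\CX_t,\CL_t)$ does not depend on $t\in C$;
\item $\rho$ is continuous on $\CX$.
\end{enumerate}
\end{thm}

\begin{rmk}
On a non-reduced fiber, $\rho$ is a sum over an orthonormal basis. This is the formula used in both directions of the proof in \cite{wz23}. That paper first introduces $\rho$ as a supremum, which has to be taken degree by degree and then summed; see Remark \ref{rmk:sup}.
\end{rmk}

The difficulty lies in (1)$\Rightarrow$(2) at a non-reduced fiber $\CX_0$. For sections $s,s'$ vanishing to fractional orders $\lambda,\mu\in[0,1)$ along $\CX_0$, one needs the limit of
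$$|t|^{-\lambda-\mu}\int_{\CX_t}h(s,s')\,\omega^n\qquad\text{as }t\to0.$$
When $\lambda\ne\mu$, the rescaled integrand is bounded but generally discontinuous. For $t=z^2$, $s=z$ and $s'=1$, it is $z/|z|$. So King's theorem on the continuity of fiber integrals does not apply to it. Wang--Zhou glue charts inductively to obtain almost isometric multi-sheeted maps from large open subsets of $\CX_t$ to $\CX_0$ \cite[Lemma 3.3]{wz23}. They pass to the limit on those subsets and then estimate the remainder.

Our observation is that the limit can be found without comparing fibers. Put $t=\tau^d$, and divide the sections by $\tau^{d\lambda}$ and $\tau^{d\mu}$ instead of by powers of $|t|$. They become holomorphic on the normalized base change, so their inner product has a limit. Rotating $\tau$ multiplies this inner product by a root of unity different from $1$, so the limit is zero. We use the same two theorems of King and Grauert as \cite{wz23}, together with the existence of the normalization. The gluing lemma, the exhaustion and the remainder estimate are no longer needed.

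The definition of $\rho$, the proof of (2)$\Rightarrow$(1), and the idea of rescaling a frame adapted to the filtration are due to Wang--Zhou. Ramified base change is a classical tool. Mourougane--Takayama \cite{mt09} and Yoshikawa \cite[Theorem 4.12]{yos26} use it, in the form of semistable reduction, to study $L^2$-metrics on direct images of adjoint bundles. In particular, Yoshikawa factors diagonal powers of $\tau$ out of a Gram matrix, as we do. That single-valuedness restricts the exponents in a fiber integral is familiar from Barlet's expansions \cite{bar82}. No result of these three papers is used here.

The same argument describes what happens when (1) fails.

\begin{cor}\label{usc}
In case {\rm (A)}, $\rho$ is upper semicontinuous on $\CX$ for every line bundle $\CL$.
\end{cor}

Section \ref{sec:kernel} constructs the kernel and proves (2)$\Rightarrow$(1). Section \ref{sec:cont} proves the converse. Section \ref{sec:app}, which is not needed for Theorem \ref{main}, proves Corollary \ref{usc}. We do not treat the separate theorem of \cite{wz23} on the convergence of Fubini--Study currents.

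\section{Fiberwise Bergman kernels}\label{sec:kernel}

In this section we recall the construction of \cite{wz23} and verify the properties of it that we need. We take $h$ to be linear in its first argument and write $|s|^2=h(s,s)$. As usual, a continuous form on a complex space is locally the restriction of a continuous form on an ambient manifold.

If $\CX_t$ is reduced, then $\la s,s'\ra_t=\int_{\CX_t}h(s,s')\,\omega^n$ is an inner product on $H^0(\CX_t,\CL_t)$. For an orthonormal basis $\{e_i\}$ and $x\in\CX_t$, the kernel is
\begin{equation}\label{eq:reduced}
\rho(x)=\sum_i|e_i(x)|^2=\sup_{s\ne0}\frac{|s(x)|^2}{\|s\|_t^2},
\end{equation}
with $\rho=0$ if there are no nonzero sections.

Over a Riemann surface, a fiber is a divisor $\sum_jm_jY_j$, and integration over it means $\sum_jm_j\int_{Y_j}$. We use the following case of King's fibering theorem, in which the form need not be positive.

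\begin{thm}[{\cite[Theorem 3.3.2]{kin71}}]\label{king}
Let $f:Z\to S$ be a proper surjective morphism of pure-dimensional normal complex spaces, whose fibers have pure dimension $n=\dim Z-\dim S$. Suppose that $S$ is a Riemann surface, or that $f$ is flat with reduced fibers. For every continuous $2n$-form $\alpha$ on $Z$, the function $t\mapsto\int_{Z_t}\alpha$ is continuous on $S$.
\end{thm}

Now assume (A) and fix a point $0\in C$. Choose a coordinate $t$ identifying a neighborhood of $0$ with the unit disk $\D$, such that $\CX_t$ is reduced for $t\neq0$. We also regard $t$ as a function on $\pi^{-1}(\D)$. Write $\CX_0=\sum_jm_jY_j$, and let $d$ be the least common multiple of the $m_j$.

For an integer $0\le a\le d$, let $\CF^a\CL\subseteq\CL$ be the subsheaf of sections vanishing to order at least $am_j/d$ along every $Y_j$. Since $\CX$ is normal, a local section $s$ belongs to $\CF^a\CL$ exactly when $s^d/t^a$ is holomorphic, and $\CF^d\CL=t\CL$. Let $F^a\subseteq H^0(\CX_0,\CL_0)$ consist of the sections whose local lifts belong to $\CF^a\CL$. The choice of lift is irrelevant, because $t\CL\subseteq\CF^a\CL$. We have
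$$H^0(\CX_0,\CL_0)=F^0\supseteq F^1\supseteq\dots\supseteq F^d=0,$$
and we put
$$G^a=F^a/F^{a+1},\qquad G=\bigoplus_{a=0}^{d-1}G^a.$$
In the notation of \cite{wz23}, $F^a=\CF^{a/d}H^0(\CX_0,\CL_0)$. The filtration there jumps only at points of $\frac1d\IZ$, so $G$ is its graded space.

Let $0\le a<d$. For a local section $s$ of $\CF^a\CL$, the function
$$|t|^{-2a/d}|s|^2=|s^d/t^a|^{2/d}$$
extends continuously across $\CX_0$. It vanishes identically on $\CX_0$ exactly when the order of $s$ along every $Y_j$ exceeds $am_j/d$. As $m_j$ divides $d$, this means that $s\in\CF^{a+1}\CL$. By polarization,
\begin{equation}\label{eq:pairing}
|t|^{-2a/d}h(s,s')\ \text{ extends continuously across $\CX_0$ for }s,s'\in\CF^a\CL.
\end{equation}
By Cauchy--Schwarz, this extension vanishes on $\CX_0$ if $s$ or $s'$ belongs to $\CF^{a+1}\CL$.

Applying \eqref{eq:pairing} to local lifts and restricting to the central fiber, we therefore obtain a well-defined continuous function $h_0(e,e')$ on $\CX_{0,\red}$ for $e,e'\in G^a$. Moreover, $h_0(e,e)\not\equiv0$ if $e\ne0$. Extend $h_0$ sesquilinearly to $G$ by setting $h_0(G^a,G^b)=0$ for $a\neq b$. Then
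$$\la e,e'\ra_0=\int_{\CX_0}h_0(e,e')\,\omega^n$$
is an inner product on $G$, for which the $G^a$ are mutually orthogonal.

\begin{defi}\label{def:kernel}
On $\CX_{0,\red}$, the {\it fiberwise Bergman kernel} is $\rho=\sum_ih_0(e_i,e_i)$, where $\{e_i\}$ is an orthonormal basis of $G$.
\end{defi}

The sum is a trace, so it does not depend on the basis. A change of the coordinate $t$ multiplies $h_0$ by a positive constant on each $G^a$, and leaves $\rho$ unchanged. If $\CX_0$ is reduced, then $d=1$ and we recover \eqref{eq:reduced}.

\begin{rmk}\label{rmk:sup}
In \cite[Definition 2.3]{wz23}, $\rho(x)$ is written as the supremum of $h_0(e,e)(x)$ over unit vectors $e\in G$, and is then identified with the sum above. On each $G^a$ the form $h_0(\cdot,\cdot)(x)$ has rank at most one, being a limit of such forms. Hence, if $\rho^a$ denotes the supremum over unit vectors of $G^a$, the sum is $\sum_a\rho^a$. The supremum over all of $G$, however, is $\max_a\rho^a$.

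The theorem requires the sum. For example, take $\CL=\CO(1)$ on the normal surface $\{x^2=tyz\}\subset\IP^2\times\D$, so that $h^0(\CX_t,\CL_t)=3$ for all $t$. Here $\CX_0$ is a double line, $G^0$ is spanned by $y,z$, and $G^1$ by $x$. Both $\rho^0$ and $\rho^1$ are positive almost everywhere, so $\int_{\CX_0}\max(\rho^0,\rho^1)\,\omega<3$. By Theorem \ref{king}, the maximum cannot extend continuously the kernels of the other fibers, which have integral $3$.
\end{rmk}

\begin{cor}\label{easy}
If $\rho$ is continuous, then $h^0(\CX_t,\CL_t)$ is constant.
\end{cor}

\begin{proof}
Since $\dim G=h^0(\CX_0,\CL_0)$, the identity $\int_{\CX_t}\rho\,\omega^n=h^0(\CX_t,\CL_t)$ holds on every fiber, reduced or not. By Theorem \ref{king}, this integer is a continuous function on the connected space $C$.
\end{proof}

\section{The continuity of the kernel}\label{sec:cont}

We first recall Grauert's base change theorem in degree zero.

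\begin{thm}[{\cite[Section 10.5]{gr84}}]\label{grauert}
Let $\pi:\CX\to C$ be a proper flat morphism of reduced complex spaces, and let $\CL$ be a line bundle on $\CX$ with $h^0(\CX_t,\CL_t)=N$ for all $t$. Then every point of $C$ has a neighborhood $U$ with sections $s_1,\dots,s_N\in H^0(\pi^{-1}(U),\CL)$ that restrict to a basis of $H^0(\CX_t,\CL_t)$ for each $t\in U$.
\end{thm}

The following lemma is the main step. We keep the notation of Section \ref{sec:kernel} for case (A).

\begin{lem}\label{key}
Let $0\le a,b<d$. Suppose that $s,s'\in H^0(\pi^{-1}(\D),\CL)$ restrict on $\CX_0$ to elements of $F^a$ and $F^b$, with classes $e\in G^a$ and $e'\in G^b$. Then
$$\lim_{t\to0}\,|t|^{-(a+b)/d}\la s,s'\ra_t=\la e,e'\ra_0.$$
\end{lem}

\begin{proof}
If $a=b$, apply Theorem \ref{king} to the form $|t|^{-2a/d}h(s,s')\,\omega^n$, which is continuous by \eqref{eq:pairing}.

Suppose that $a\neq b$, so that $\la e,e'\ra_0=0$. Let $\CX'$ be the normalization of the hypersurface
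$$\{(x,\tau)\in\pi^{-1}(\D)\times\D:\ t(x)=\tau^d\},$$
with its projections $p:\CX'\to\CX$ and $\tau:\CX'\to\D$. The space $\CX'$ has pure dimension $n+1$, and the map $\tau$ is proper with fibers of pure dimension $n$. Where $\tau\ne0$, the hypersurface is an unramified cover of $\pi^{-1}(\D\setminus\{0\})$, hence already normal. Thus $p$ identifies $\CX'_\tau$ with $\CX_{\tau^d}$ for $\tau\neq0$.

The sections $v=\tau^{-a}p^*s$ and $v'=\tau^{-b}p^*s'$ of $p^*\CL$ are locally bounded by \eqref{eq:pairing}. By Riemann's extension theorem on normal spaces, they are holomorphic on $\CX'$. Theorem \ref{king} now shows that
$$J(\tau)=\int_{\CX'_\tau}(p^*h)(v,v')\,p^*\omega^n$$
is continuous on $\D$. For $\tau\ne0$ we have
$$J(\tau)=\tau^{-a}\,\bar\tau^{-b}\,\la s,s'\ra_{\tau^d}.$$
With $\zeta=e^{2\pi\sqrt{-1}/d}$, this gives $J(\zeta\tau)=\zeta^{b-a}J(\tau)$, and so $J(0)=\zeta^{b-a}J(0)$. Since $0<|a-b|<d$, we have $\zeta^{b-a}\neq1$, and therefore $J(0)=0$. Finally, for $t=\tau^d$,
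$$|t|^{-(a+b)/d}\,|\la s,s'\ra_t|=|J(\tau)|\longrightarrow0.\qedhere$$
\end{proof}

In case (B), fix any point $0\in C$, put $d=1$, $G=G^0=F^0=H^0(\CX_0,\CL_0)$ and $h_0=h$, and read $|t|^0$ as $1$. The conclusion of Lemma \ref{key} then holds, for sections defined near $\CX_0$, directly by Theorem \ref{king}. This lets us treat the two cases together.

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{easy} gives (2)$\Rightarrow$(1). Assume (1), with $h^0(\CX_t,\CL_t)=N$. If $N=0$ then $\rho=0$, so let $N\ge1$. Fix $0\in C$. It suffices to prove that $\rho$ is continuous at each point of $\CX_0$.

Choose an orthonormal basis $e_1,\dots,e_N$ of $G$ with $e_i\in G^{a_i}$. Representatives of the $e_i$ in $F^{a_i}$ form a basis of $H^0(\CX_0,\CL_0)$. After a constant linear change, the sections $s_i$ of Theorem \ref{grauert} restrict on $\CX_0$ to these representatives. For small $t\ne0$, the rescaled sections
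$$u_i=|t|^{-a_i/d}s_i|_{\CX_t}$$
form a basis of $H^0(\CX_t,\CL_t)$. By \eqref{eq:pairing} and Definition \ref{def:kernel}, the function
$$\sigma=\sum_i|u_i|^2=\sum_i|t|^{-2a_i/d}|s_i|^2$$
is continuous on a neighborhood of $\CX_0$ and equals $\rho$ on $\CX_0$.

By Lemma \ref{key}, $\la u_i,u_k\ra_t\to\delta_{ik}$ as $t\to0$. Given $0<\varepsilon<1$, for all small $t\neq0$ and all $c\in\IC^N$ we thus have
$$(1-\varepsilon)|c|^2\le\Big\|\sum_ic_iu_i\Big\|_t^2\le(1+\varepsilon)|c|^2.$$
Since $\CL$ has rank one, $\sup_{|c|=1}|\sum_ic_iu_i(x)|^2=\sigma(x)$. Hence \eqref{eq:reduced} gives
\begin{equation}\label{eq:squeeze}
\frac{\sigma}{1+\varepsilon}\le\rho\le\frac{\sigma}{1-\varepsilon}\qquad\text{on $\CX_t$ for all small $t\ne0$.}
\end{equation}
As $\sigma$ is continuous and equals $\rho$ on $\CX_0$, and $\varepsilon$ is arbitrary, $\rho$ is continuous at every point of $\CX_0$.
\end{proof}

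\section{An application}\label{sec:app}

Without hypothesis (1), the kernels of nearby fibers still converge. The discontinuity of $\rho$ comes from the sections on $\CX_0$ that do not extend.

\begin{prop}\label{jump}
Assume {\rm (A)} and fix $0\in C$. After shrinking $\D$, the number $h^0(\CX_t,\CL_t)$ has a constant value $r$ on $\D\setminus\{0\}$, and the restriction of $\rho$ to $\pi^{-1}(\D\setminus\{0\})$ extends to a continuous function $\hat\rho$ on $\pi^{-1}(\D)$. On the central fiber,
$$\hat\rho\le\rho\qquad\text{and}\qquad\int_{\CX_0}(\rho-\hat\rho)\,\omega^n=h^0(\CX_0,\CL_0)-r.$$
\end{prop}

\begin{proof}
The sheaves $\pi_*\CL$ and $R^1\pi_*\CL$ are coherent by Grauert's direct image theorem \cite[Chapter 10]{gr84}, and the first is torsion-free. Shrinking $\D$, we may assume that $\pi_*\CL$ is free with basis $s_1,\dots,s_r$, and that $R^1\pi_*\CL$ is locally free away from $0$. For $c\in\D$, take direct images in
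$$0\longrightarrow\CL\xrightarrow{\ t-c\ }\CL\longrightarrow\CL_c\longrightarrow0.$$
We find that the restrictions of the $s_i$ to $\CX_c$ are linearly independent. For $c\ne0$ they form a basis of $H^0(\CX_c,\CL_c)$, because multiplication by $t-c$ is injective on the stalk $(R^1\pi_*\CL)_c$. In particular, $\rho$ is continuous over $\D\setminus\{0\}$ by Theorem \ref{main}.

Let $V\subseteq H^0(\CX_0,\CL_0)$ be the span of the restrictions of the $s_i$. The spaces $(V\cap F^a)/(V\cap F^{a+1})$ embed in $G^a$. Choose orthonormal bases of them, giving $e_1,\dots,e_r$, and complete these to an orthonormal basis $e_1,\dots,e_N$ of $G$. After a constant linear change, $s_i|_{\CX_0}$ represents $e_i$ for $i\le r$.

The proof of \eqref{eq:squeeze} now applies to $s_1,\dots,s_r$, with $\sigma=\sum_{i\le r}|u_i|^2$. So $\hat\rho$ exists and equals $\sum_{i\le r}h_0(e_i,e_i)$ on $\CX_0$. There the difference $\rho-\hat\rho=\sum_{i>r}h_0(e_i,e_i)$ is nonnegative and has integral $N-r$.
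\end{proof}

\begin{proof}[Proof of Corollary \ref{usc}]
Near any fiber $\CX_0$, the kernel is the sum of the continuous function $\hat\rho$ and the extension by zero of a nonnegative continuous function on the closed set $\CX_{0,\red}$. Both summands are upper semicontinuous.
\end{proof}

\end{document}
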